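# Vortex motion in the dynamic Ginzburg–Landau equations: the flux-flow law and the sharp mesh condition for a mixed FEM in nonsmooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how vortices move in the planar time-dependent Ginzburg–Landau equations, and in a mixed finite element approximation of them, when $\kappa\to\infty$ and the relaxation constant $\eta$ is fixed. The domain is a possibly nonconvex polygon, and no extra regularity of the solution is assumed. For the PDE we prove the flux-flow law predicted by Gor'kov–Kopnin and Hu–Thompson, whose viscosity stays finite as $\kappa\to\infty$. For elements of degree $r$, with $\kappa^{2r+1}h^{2r}$ bounded, we prove that the computed vortices obey the same law with one additional force. The potential of this force is half the squared best-approximation error of a single vortex. It follows that the computed motion is correct on all quasi-uniform meshes if $\kappa^{2r+1}h^{2r}\to0$. This condition is sharp: for every positive value of $\kappa^{2r+1}h^{2r}$ there are quasi-uniform meshes that freeze vortices which ought to move.

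## 1 Introduction

A superconductor with cross-section $\Omega\subset\mathbb R^2$, placed in a constant field $H/\kappa$, is described by the time-dependent Ginzburg–Landau equations (TDGL)
$$\eta(\partial_t\psi+i\kappa\phi\psi)+\Big(\frac i\kappa\nabla+\mathbf A\Big)^2\psi+(|\psi|^2-1)\psi=0,\tag{1.1}$$
$$\partial_t\mathbf A+\nabla\phi+\operatorname{Curl}\operatorname{curl}\mathbf A+\operatorname{Re}\Big[\bar\psi\Big(\frac i\kappa\nabla+\mathbf A\Big)\psi\Big]=0,\tag{1.2}$$
with the boundary conditions
$$\Big(\frac i\kappa\nabla+\mathbf A\Big)\psi\cdot\mathbf n=0,\qquad \operatorname{curl}\mathbf A=\frac H\kappa,\qquad(\partial_t\mathbf A+\nabla\phi)\cdot\mathbf n=0.\tag{1.3}$$
Here $\operatorname{curl}F=\partial_1F_2-\partial_2F_1$ and $\operatorname{Curl}f=(\partial_2f,-\partial_1f)$. The constant $\eta$ is of order one. The parameter $\kappa$ is large for strongly type-II materials, and the vortex cores then have radius of order $1/\kappa$.

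Li and Zhang [20] proved well-posedness in nonconvex polygons. Li [19] proved convergence of a mixed FEM in general curved polyhedra for data of finite energy. Error estimates and gauge-invariant methods can be found in [14, 15]. These results concern a fixed $\kappa$ and a fixed time interval. The TDGL is mainly solved in order to follow vortices, and vortices need a time of order $\kappa^2$ to travel a distance of order one. Gronwall constants on such intervals are exponentially large in $\kappa$. This leaves two questions: what law do the vortices obey, and on which meshes does a computation reproduce it?

The first question has a classical formal answer, due to Gor'kov and Kopnin and to Hu and Thompson [16]; see also [8, 13]. The Lorentz force is balanced by a friction with a finite coefficient, determined by the electric potential near the core. Rigorous motion laws were proved for the equation without gauge field [17, 21] and for the gauged equations [25, 26, 27]. The latter works use a scaling that corresponds to $\eta\sim\kappa^{-2}$ in (1.1). In that scaling the friction is of order $\log\kappa$ and does not depend on the structure of the core. We are not aware of a published proof of the motion law for fixed $\eta$.

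For the second question, estimates with polynomial dependence on $\kappa$ are known for the equation without gauge field, either for a single vortex or in terms of a computed eigenvalue [5]. For stationary states, resolution conditions and a pollution effect were obtained in [9, 12]; they involve a coercivity constant whose dependence on $\kappa$ is not known in general. It is pointed out in [9] that no resolution condition had been identified for the TDGL with magnetic potential. Pinning by the grid is known in lattice models without a resolved core [2].

In this paper we answer both questions with one theorem. The vortices $b_j$ of the finite element solution satisfy
$$\gamma\dot b_j=-\nabla_jW(b)-\nabla P_h(b_j)+o(1).$$
Here $W$ is the renormalized energy, $\gamma$ is the viscosity of [16], and $P_h$ is an explicit potential generated by the mesh. The case $P_h=0$ is the motion law for the PDE. The mesh force has size at most of order $\kappa^{2r+1}h^{2r}$, and it can attain this size. We treat well-prepared data with finitely many vortices, before they collide or reach the boundary. The domain is simply connected and the scheme is continuous in time.

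## 2 Main results

### 2.1 A mixed FEM with an exact energy law

Put $\varepsilon=1/\kappa$, $\ell=|\log\varepsilon|$, and
$$u(t)=\psi(\kappa^2t),\qquad A(t)=\kappa\mathbf A(\kappa^2t),\qquad\Phi(t)=\kappa^3\phi(\kappa^2t).$$
Let $\langle z,z'\rangle=\operatorname{Re}(z\overline{z'})$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the corresponding $L^2$ product and norm. We write
$$D_Au=\nabla u-iAu,\quad j(u)=\langle iu,\nabla u\rangle,\quad j_A=j(u)-|u|^2A,\quad Ju=\tfrac12\operatorname{curl}j(u),$$
$$\operatorname{Pot}(u)=\int_\Omega\frac{(1-|u|^2)^2}{4\varepsilon^2},\qquad E(u)=\tfrac12\|\nabla u\|^2+\operatorname{Pot}(u).$$
The free energy is
$$G(u,A)=\tfrac12\|D_Au\|^2+\operatorname{Pot}(u)+\tfrac12\|\operatorname{curl}A-H\|^2,$$
and its partial derivatives are
$$G_u[\chi]=(D_Au,D_A\chi)-\varepsilon^{-2}((1-|u|^2)u,\chi),\qquad G_A[F]=(\operatorname{curl}A-H,\operatorname{curl}F)-(j_A,F).$$
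Equations (1.1)–(1.3) become
$$\eta(\dot u+i\Phi u)=-G_u,\qquad\varepsilon^2(\dot A+\nabla\Phi)=-G_A.\tag{2.1}$$

**Assumption 2.1.** $\Omega$ is a bounded, simply connected Lipschitz polygon. The numbers $\eta>0$, $H\in\mathbb R$ and the integer $r\ge1$ are fixed. For each $\varepsilon$, the domain is divided conformingly into triangles of diameter at most $h=h(\varepsilon)$. Each triangle contains a disc of radius $c_0h$, where $c_0>0$ is fixed. With $\theta=h/\varepsilon$,
$$\kappa^{2r+1}h^{2r}=\theta^{2r}/\varepsilon\le C.\tag{2.2}$$

Let $\mathbb S_h$ be the complex Lagrange space of degree $r$, with interpolation operator $I_h$. Let $\mathbb V_h$ be the real Lagrange space of degree one. Let $\mathbb X_h$ consist of the lowest-order Nédélec fields that are orthogonal to $\nabla\mathbb V_h$; this constraint can be imposed by a multiplier. We seek $(u,A,\Phi)(t)\in\mathbb S_h\times\mathbb X_h\times\mathbb V_h$, with $\int_\Omega\Phi=0$, such that
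$$\eta(\dot u+i\Phi u,\chi+i\xi u)+\varepsilon^2(\dot A+\nabla\Phi,F+\nabla\xi)+G_u[\chi]+G_A[F]=0\tag{2.3}$$
for all $(\chi,F,\xi)\in\mathbb S_h\times\mathbb X_h\times\mathbb V_h$. This is a Galerkin method in the Coulomb gauge, on spaces of the type used in [19].

The bilinear form in (2.3) is positive definite when $\Phi$ and $\xi$ have mean zero. The equation for constant $\xi$ follows from $G_u[iu]=0$. Hence (2.3) is a smooth ODE. Testing with $(\dot u,\dot A,\Phi)$ gives
$$G(t)+\int_0^t\mathcal D\le G(0),\qquad\mathcal D=\eta\|V\|^2+\varepsilon^2\|\dot A\|^2+\varepsilon^2\|\nabla\Phi\|^2,\qquad V=\dot u+i\Phi u,\tag{2.4}$$
in fact with equality. The solution therefore exists for all time.

We also allow $h=0$. Then $\mathbb S_0$ and $\mathbb V_0$ are the complex and real spaces $H^1$, all interpolation operators are the identity, and
$$\mathbb X_0=\{F\in H(\operatorname{curl}):F\perp\nabla H^1\}.$$
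In this case we assume $|u(0)|\le1$, and $(u,A,\Phi)$ is the weak solution of the PDE in the Coulomb gauge. It satisfies (2.3)–(2.4); see the Appendix.

### 2.2 Main theorems

Let $U=f(|y|)e^{i\vartheta}$ be the solution of $-\Delta U=(1-|U|^2)U$ in $\mathbb R^2$ with $f(0)=0$, $f>0$ elsewhere and $f(\infty)=1$. Put $U_+=U$ and $U_-=\bar U$. It is standard that $1-f=O(|y|^{-2})$, $f'=O(|y|^{-3})$ and $\nabla^kU=O(|y|^{-k})$. Let $E_1$ denote $E$ with $\varepsilon=1$. The core energy and the viscosity are
$$\gamma_0=\lim_{R\to\infty}\big(E_1(U;B_R)-\pi\log R\big),\qquad\gamma=\min_{\xi\in H^1_{\rm loc}(\mathbb R^2;\mathbb R)}\int_{\mathbb R^2}\eta|\partial_1U-i\xi U|^2+|\nabla\xi|^2.\tag{2.5}$$
We have $0<\gamma<\infty$, although $\partial_1U\notin L^2$.

**Remark 2.1.** Separation of variables gives the classical expression $\gamma=\pi\eta\int_0^\infty(\rho f'^2+f^2\mu)\,d\rho$. Here $\mu$ is the decaying solution of $\mu''+\mu'/\rho-\mu/\rho^2=\eta f^2\mu$ with $\mu\sim1/\rho$ at $0$. We only use (2.5).

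Fix degrees $d_1,\dots,d_n\in\{\pm1\}$. A *configuration* is an $n$-tuple $a$ of distinct points of $\Omega$. Put $\mu_a=\pi\sum d_j\boldsymbol\delta_{a_j}$ and $\Omega_\sigma=\Omega\setminus\bigcup\overline{B_\sigma(a_j)}$. Let $B_a$ solve the London equation $-\Delta B_a+B_a=2\mu_a$ with $B_a=H$ on $\partial\Omega$. The renormalized energy is
$$W(a)=\lim_{\sigma\to0}\Big(\tfrac12\int_{\Omega_\sigma}|\nabla B_a|^2+\tfrac12\|B_a-H\|^2-n\pi\log\tfrac1\sigma\Big).$$
Writing $B_a$ in terms of the Green function of $1-\Delta$ gives the standard facts that $W$ is smooth and
$$\nabla_jW(a)=2\pi d_j\nabla R_j(a_j),\qquad R_j:=B_a+d_j\log|x-a_j|,\tag{2.6}$$
where $R_j$ is $C^1$ near $a_j$.

The *mesh potential* is
$$P_h(b)=\frac12\min_{\chi\in\mathbb S_h}\Big\|U\Big(\frac{\cdot-b}\varepsilon\Big)-\chi\Big\|_\varepsilon^2,\qquad\|v\|_\varepsilon^2=\|\nabla v\|^2+\varepsilon^{-2}\|v\|^2.$$
In particular $P_0=0$. Since $\nabla^kU\in L^2$ for $k\ge2$, interpolation estimates give
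$$|\nabla^kP_h|\le C\theta^{2r}\varepsilon^{-k},\qquad k=0,1,2.\tag{2.7}$$

Let $\|\cdot\|_\flat$ be the norm dual to the Lipschitz functions that vanish on $\partial\Omega$, and put $\mathcal G=G-n(\pi\ell+\gamma_0)$. The initial data are *well prepared at $a^0$* if
$$\|Ju(0)-\mu_{a^0}\|_\flat\to0,\qquad\limsup\mathcal G(u(0),A(0))\le W(a^0).$$
Such data exist for every $a^0$ (see the Appendix).

To locate the vortices, fix a radial function $0\le m\in C_c^\infty(B_1)$ with $\int m=1$. We take its support so small that $m*U$ vanishes only at $0$ and $\partial_1(m*U)(0)>0$. Put $m_\varepsilon=\varepsilon^{-2}m(\cdot/\varepsilon)$.

**Theorem 2.1.** *Under Assumption 2.1, with $h=0$ allowed, let the data be well prepared at $a^0$. Let $T>0$, and let $\mathcal K$ be a compact set of configurations with $a^0$ in its interior. For small $\varepsilon$ there is an absolutely continuous curve $b=(b_1,\dots,b_n):[0,T_\varepsilon]\to\mathcal K$ whose components are zeros of $m_\varepsilon*u(t)$, and either $T_\varepsilon=T$ or $b(T_\varepsilon)\in\partial\mathcal K$. As $\varepsilon\to0$, we have $b(0)\to a^0$,*
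$$\sup_{t\le T_\varepsilon}\Big(\|Ju(t)-\mu_{b(t)}\|_\flat+|\mathcal G(u(t),A(t))-W(b(t))|\Big)\to0,\tag{2.8}$$
$$\sum_j\int_0^{T_\varepsilon}\big|\gamma\dot b_j+\nabla_jW(b)+\nabla P_h(b_j)\big|^2dt\to0.\tag{2.9}$$

**Corollary 2.1.** *Let the data be well prepared at $a^0$, and let $a(t)$ solve*
$$\gamma\dot a_j=-\nabla_jW(a),\qquad a(0)=a^0,\tag{2.10}$$
*on $[0,T]$. Then $\sup_{t\le T}\|Ju(t)-\mu_{a(t)}\|_\flat\to0$ for the solution of the PDE. The same holds for the finite element solution if $\kappa^{2r+1}h^{2r}\to0$.*

Indeed, $\nabla P_h\to0$ uniformly by (2.7). We take for $\mathcal K$ a neighborhood of the trajectory and apply Gronwall's inequality to (2.9).

**Theorem 2.2.** *There is a constant $C_*=C_*(r,c_0)$ with the following property. Suppose that $\kappa^{2r+1}h^{2r}=\lambda>0$ is constant and that $\lambda\ge C_*\max_j|\nabla_jW(a^0)|$. Then every family of meshes as in Assumption 2.1 has a quasi-uniform refinement on which every finite element solution that is well prepared at $a^0$ satisfies*
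$$\sup_{t\le T}\|Ju(t)-\mu_{a^0}\|_\flat\to0\qquad\text{for every }T>0.$$
*Consequently, there is no $\lambda>0$ for which the mesh condition in Corollary 2.1 can be replaced by $\kappa^{2r+1}h^{2r}\le\lambda$.*

Thus $h=o(\kappa^{-1-1/(2r)})$ is the exact condition under which all quasi-uniform meshes give the correct motion. Special meshes may do better, and we make no claim about them when (2.2) fails.

### 2.3 An overview of the proof

We do not compare the discrete solution with the exact one. Instead we measure the force on a computed vortex by testing (2.3) with a discrete translation of that vortex.

The total dissipation is bounded, so at most times $u$ is almost a discrete critical point. At such times we construct a smooth function $w$ with $\|u-w\|_\varepsilon=O(\sqrt\varepsilon)$, without a logarithmic loss. A translation has size $1/\varepsilon$. Because the energy density is translation invariant, the terms linear in $u-w$ are negligible, and only a quadratic term of size $\theta^{2r}/\varepsilon$ survives. We identify it with $\nabla P_h$.

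The test function $\xi$ in (2.3) removes the logarithmically divergent part of the translation, which produces the constant $\gamma$. The remaining errors are linear in the energy excess and are removed by Gronwall's inequality.

Several ideas are borrowed. The use of the energy excess and the stress tensor follows [10, 25]. The orthogonality conditions are those of modulation theory, as in [28]. The function $w$ plays the role of an elliptic reconstruction [22]. The treatment of the corners rests on the discrete Sobolev inequality of [19]. The mechanism in Section 4 is that of wiggly energies [1].

## 3 Proof of Theorem 2.1

We let $\varepsilon\to0$ along a sequence and pass to subsequences without relabeling. The symbol $O^*(q)$ denotes a quantity bounded by $C\ell^Cq$. Fix $s\in(\frac12,1)$ smaller than $\pi$ divided by the largest angle of $\Omega$, and put $p_s=2/(1-s)>4$. By (2.2),
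$$\theta^r=O(\sqrt\varepsilon),\qquad O^*(\theta^{r+1}+\varepsilon^s)=o(\sqrt\varepsilon).\tag{3.1}$$
We often use a stretched variable $y=(x-x_0)/\varepsilon$, in which the mesh size is $\theta$. The norm $\|\cdot\|_k$ is always the $H^k$ norm in $y$, so that $\|\cdot\|_1=\|\cdot\|_\varepsilon$ on $\Omega$. Fix $\sigma_0>0$ such that, for $a\in\mathcal K$, the discs $B_{4\sigma_0}(a_j)$ are disjoint and lie in $\Omega$.

### 3.1 Preliminary lemmas

**Lemma 3.1 (known results).**

(i) [3, 18] *If $E(u)\le C\ell$, then a subsequence of $Ju$ converges to a finite sum $\pi\sum k_i\boldsymbol\delta_{x_i}$, with $k_i\in\mathbb Z$ and $\pi\sum|k_i|\le\liminf E(u)/\ell$. The convergence holds in the norm dual to the $C^{0,\alpha}$ functions that vanish on $\partial\Omega$, for every $0<\alpha\le1$.*

(ii) [3] *If $Ju\to\pm\pi\boldsymbol\delta_a$ in the flat norm of $B_\sigma(a)$, then $\liminf\big(E(u;B_\sigma(a))-\pi\log(\sigma/\varepsilon)\big)\ge\gamma_0$.*

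(iii) [7, 23] *If $-\Delta v=(1-|v|^2)v$ in $\mathbb R^2$ and $\int(1-|v|^2)^2<\infty$, then $\frac14\int(1-|v|^2)^2=\frac\pi2d^2$ for some integer $d$. If $d=0$, then $v$ is a unimodular constant. If $|d|=1$, then $v=e^{i\alpha}U_\pm(\cdot-y_0)$.*

Part (i) on a polygon follows from the smooth case, since $u$ extends across $\partial\Omega$ by bi-Lipschitz reflection with comparable energy. We also use the identity $\operatorname{curl}(j(u)-j(v))=\operatorname{curl}\langle i(u-v),\nabla(u+v)\rangle$, which gives
$$\|Ju-Jv\|_\flat\lesssim\|u-v\|\,(\|\nabla u\|+\|\nabla v\|).\tag{3.2}$$

**Lemma 3.2.** *Every $F\in\mathbb X_0$ equals $\operatorname{Curl}\Psi$, with $\Psi\in H_0^1$ and $\|\Psi\|_{H^{1+s}}\lesssim\|\operatorname{curl}F\|$. Every $F\in H^1$ equals $F_0+\nabla\xi$, with $F_0\in\mathbb X_0$ and $\|\xi\|_{H^{1+s}}\lesssim\|F\|_{H^1}$. If $F\in\mathbb X_h$, and $F^c\in\mathbb X_0$ has the same curl, then*
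$$\|F-F^c\|_{L^q}\lesssim h^{s-1+2/q}\|\operatorname{curl}F\|,\qquad2\le q\le p_s.$$
*In particular $\|F\|_{L^{p_s}}\lesssim\|\operatorname{curl}F\|$.*

*Proof.* The first claim is the regularity of the Dirichlet problem in a polygon. For the second, take $F_0\in\mathbb X_0$ with the same curl as $F$; then $F-F_0$ is a gradient and lies in $H^s$. For the third we follow [19]. Let $\widetilde\Pi$ be the smoothed commuting projection of [4]. The field $F-\widetilde\Pi F^c$ is curl-free, so it lies in $\nabla\mathbb V_h$ and is orthogonal to $F-F^c$. Hence $\|F-F^c\|\le\|F^c-\widetilde\Pi F^c\|\lesssim h^s\|\operatorname{curl}F\|$. The inverse inequality gives the other exponents. ∎

We need two standard facts about $\mathbb S_h$ [11, 24], stated in the variable $y$.

- *Superapproximation.* If $|\nabla^k\omega|\le C_k\tau^k$ for $k\ge0$, with $\tau\le1$, then for $\chi\in\mathbb S_h$
$$\|(1-I_h)(\omega\chi)\|_1\lesssim\theta\big(\tau\|\nabla\chi\|_0+\tau^2\|\chi\|_0\big).\tag{3.3}$$
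- *Local energy estimate.* Let $D'$ be a unit neighborhood of $D$. If $\chi\in\mathbb S_h$ satisfies $|(\nabla\chi,\nabla\varphi)|\le L\|\varphi\|_1$ for all $\varphi\in\mathbb S_h$ supported in $D'$, then
$$\|\chi\|_{H^1(D)}\lesssim L+\|\chi\|_{L^2(D')}.\tag{3.4}$$

### 3.2 Energy and vortex cores

A sequence $(u,A)\in H^1\times\mathbb X_h$ is called a *vortex family at $a$ with excess at most $\delta$* if $\|Ju-\mu_a\|_\flat\to0$ and $\limsup\mathcal G(u,A)\le W(a)+\delta$. We write $B=\operatorname{curl}A$.

**Lemma 3.3.** (i) *Let $\mathcal G(u,A)\le C$ and $\|Ju-\mu_{a'}\|_\flat\le\rho_0<\sigma_0$, where $a'\in\mathcal K$. Then a subsequence is a vortex family at some $a$ with $|a-a'|\le\rho_0$.*

(ii) *For a vortex family with excess at most $\delta$, we have $\delta\ge0$. Along a subsequence, $A\to A_*$ in $L^4$, $B\rightharpoonup B_*$ in $L^2$, and $u\rightharpoonup u_*$ in every $H^1(\Omega_\sigma)$. The limit $u_*$ is unimodular and has degree $d_j$ around $a_j$. The fields*
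$$Q'=j(u_*)-A_*-\operatorname{Curl}B_a,\qquad B'=B_*-B_a$$
*lie in $L^2(\Omega)$ and satisfy $\operatorname{curl}Q'=-B'$. For every $\sigma$,*
$$\limsup\Big(\tfrac12\|\nabla(u-u_*)\|^2_{L^2(\Omega_\sigma)}+\operatorname{Pot}(u;\Omega_\sigma)+\tfrac12\|B-B_*\|^2\Big)\le\delta.\tag{3.5}$$

(iii) *For such a family and every $\lambda>1$, we have $\limsup\operatorname{Pot}(u)\le(n\pi\log\lambda+\delta)/(1-\lambda^{-2})$.*

*Proof.* (i) Since $G\lesssim\ell$, we have $\|u\|_{L^4}\lesssim1$ and $\|A\|_{L^4}\lesssim\|B\|\lesssim\sqrt\ell$. Hence $E(u)\lesssim\ell$. Write $A^c=\operatorname{Curl}\Psi$. As $\|j(u)\|_{L^{4/3}}=O^*(1)$, Lemma 3.2 gives
$$(A,j(u))=2\int\Psi\,Ju+o(1).\tag{3.6}$$
By Lemma 3.1(i), the integral is at most $C\|\Psi\|_{C^{0,1/2}}\lesssim\|B\|$ in absolute value. The identity
$$G=E(u)-(A,j(u))+\tfrac12\|Au\|^2+\tfrac12\|B-H\|^2$$
then yields $E(u)+\frac14\|B\|^2\le n\pi\ell+C$. So the limit of $Ju$ has $\sum|k_i|\le n$. Testing with the functions $(\sigma_0-|x-a_j'|)_+$ shows that each disc $B_{\sigma_0}(a'_j)$ contains a vortex of sign $d_j$. It therefore contains exactly one, and $\pi\sum|a_j-a_j'|\le\rho_0$.

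(ii) The last energy bound and Lemma 3.1(ii) give $\|B\|\lesssim1$ and $\limsup E(u;\Omega_\sigma)\le n\pi\log(1/\sigma)+C$, with $C$ independent of $\sigma$. The stated convergences follow, and $\Psi$ converges in $C^{0,1/2}$. The degrees are read off from the limit of $Ju$.

Thus $j(u_*)=\sum d_j\nabla\vartheta_j+\nabla\varphi$, where $\vartheta_j$ is the angle about $a_j$ and $\varphi$ is single valued. On annuli centered at $a_j$, the field $\nabla\vartheta_j$ is orthogonal to gradients. The bound on $E(u;\Omega_\sigma)$ therefore gives $\nabla\varphi\in L^2(\Omega)$. This proves the claims about $Q'$ and $B'$. With (3.6) it also gives $(A,j(u))\to(A_*,j(u_*))$.

Denote the bracket in (3.5) by $\mathrm{Def}_\sigma$. Applying Lemma 3.1(ii) in the discs $B_\sigma(a_j)$, we find
$$\liminf(\mathcal G-\mathrm{Def}_\sigma)\ge\tfrac12\int_{\Omega_\sigma}|\operatorname{Curl}B_a+Q'|^2+\tfrac12\|B_a+B'-H\|^2-n\pi\log\tfrac1\sigma-o_\sigma(1).$$
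Let $B^\sigma\in H+H_0^1$ be obtained from $B_a$ by replacing $\log|x-a_j|$ with $\log\sigma$ in $B_\sigma(a_j)$. Then $(\operatorname{Curl}B^\sigma,Q')+(B^\sigma-H,B')=0$, so the cross terms vanish as $\sigma\to0$. The right-hand side therefore tends to
$$W(a)+\tfrac12\|Q'\|^2+\tfrac12\|B'\|^2.\tag{3.7}$$
Since $\mathrm{Def}_\sigma$ increases as $\sigma$ decreases, (3.5) follows, and so does $\delta\ge0$.

(iii) Replacing $\varepsilon$ by $\lambda\varepsilon$ lowers $G$ by $(1-\lambda^{-2})\operatorname{Pot}(u)$ and lowers $n\pi\ell$ by $n\pi\log\lambda$. The new excess is nonnegative by (ii). This device of varying $\varepsilon$ is taken from [6]. ∎

A *blow-up* of $u$ is a sequence $u(x_\varepsilon+\varepsilon\,\cdot)$ with $x_\varepsilon$ in a compact subset of $\Omega$. We consider the following property.

**(B)** Every blow-up has a subsequence that converges in $L^2_{\rm loc}$ to an entire solution of $-\Delta v=(1-|v|^2)v$.

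**Lemma 3.4.** *There is $\delta_0>0$ such that a vortex family at $a$ with excess at most $\delta_0$ has the following properties.*

(i) *The function $m_\varepsilon*u$ has zeros $b_j\to a_j$. Its zeros accumulate at no other point of $\Omega$.*

(ii) *If (B) holds, then for any such zeros, $u(b_j+\varepsilon\,\cdot)\to e^{i\alpha_j}U_\pm$ along a subsequence. Blow-ups with $\min_j|x_\varepsilon-b_j|/\varepsilon\to\infty$ have unimodular constant limits.*

(iii) *If the excess is zero, then (B) holds.*

*Proof.* (i) On a small annulus about $a_j$, we have $m_\varepsilon*u\rightharpoonup u_*$ in $H^1$. A subsequence therefore converges uniformly on some circle. Its degree on that circle is $d_j\ne0$, so there is a zero inside.

At any zero $b$, Poincaré's inequality gives $E(u;B_\varepsilon(b))\ge c>0$. If $\delta_0<c$, then (3.5) forbids this away from the points $a_j$.

(ii) In Lemma 3.3(iii), choose $\lambda$ close to $1$ and then $\delta_0$ small, so that $\limsup\operatorname{Pot}(u)<(n+1)\pi/2$. The limit $v$ of the blow-up at $b_j$ satisfies $(m*v)(0)=0$, so it is not a unimodular constant. By Lemma 3.1(iii), it carries potential energy at least $\pi/2$. Fatou's lemma now shows that each of these $n$ limits has $|d|=1$ and that all limits at diverging distance from them have $d=0$. Finally, $(m*v)(0)=0$ forces $y_0=0$.

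(iii) Let $\tilde u$ be a blow-up. Let $v$ minimize $E_1(v;B_R)+\|v-\tilde u\|^2_{L^2(B_R)}$ subject to $v=\tilde u$ on $\partial B_R$. This functional is uniformly convex, so
$$\tfrac12\|v-\tilde u\|^2_{H^1(B_R)}\le E_1(\tilde u;B_R)-E_1(v;B_R).$$
Replace $\tilde u$ by $v$ in $B_R$. By (3.2), the limit of $Ju$ is unchanged. Since $\|A\|_{L^4}\lesssim1$, the terms of $G$ that contain $A$ change by $O^*(\sqrt\varepsilon)$. The modified family has nonnegative excess, so the right-hand side above is $o(1)$.

Now $-\Delta v=(1-|v|^2)v+2(\tilde u-v)$. The function $v$ is bounded in $L^4(B_R)$, because $\operatorname{Pot}(u)\lesssim1$. Hence $v$ is bounded in $W^{2,4/3}_{\rm loc}$, and a subsequence converges to a solution. A diagonal argument in $R$ completes the proof. ∎

### 3.3 Uniform estimates of slowly moving solutions

A vortex family is *slow* if it has excess at most $\delta_0$ and consists of solutions taken at times $t_\varepsilon$ at which (2.3) holds and $\mathcal D(t_\varepsilon)\le M$. In this subsection the family is slow, and constants may depend on $M$. By (2.3), we have $\|V\|\lesssim1$ and, for discrete test functions,
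$$G_u[\chi]=-\eta(V,\chi),\qquad|(V,i\xi u)|\lesssim\varepsilon\|\nabla\xi\|,\qquad|G_A[F]|\lesssim\varepsilon\|F\|.\tag{3.8}$$
Since $\operatorname{Pot}(u)\lesssim1$, we have $\int_{\{|u|>2\}}|u|^4dx\lesssim\varepsilon^2$. Thus $u$ is bounded in $L^\infty+L^4$ in the variable $y$, and $\|u\chi\|_0\lesssim\|\chi\|_1$. It follows that
$$|G_u[\chi]|\le O^*(1)\|\chi\|_\varepsilon\qquad\text{for all }\chi\in H^1.\tag{3.9}$$

**Lemma 3.5.** *There is $\bar A\in\mathbb X_0$ such that $\bar B=\operatorname{curl}\bar A\in H+H_0^1$, $\|\bar B\|_{H^1}=O^*(1)$, and*
$$\|A-\bar A\|+\|B-\bar B\|+\sqrt\varepsilon\,\|A-\bar A\|_{L^4}=O^*(\varepsilon^s),\tag{3.10}$$
$$(j(u)-\bar A,F)=(\bar B-H,\operatorname{curl}F)+O^*(\varepsilon^s)\|F\|_{H^1}\qquad\text{for all }F\in H^1(\Omega).\tag{3.11}$$
*Moreover, $Q'=0$ and $B'=0$ in Lemma 3.3.*

*Proof.* Let $\hat\jmath=j_A1_{\{|u|\le2\}}$, so that $\|\hat\jmath\|=O^*(1)$. Since $\|u1_{\{|u|>2\}}\|_{L^{2/s}}\lesssim\varepsilon^s$, Hölder's inequality gives
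$$|(j_A-\hat\jmath,F)|\le O^*(\varepsilon^s)\|F\|_{L^{p_s}}.\tag{3.12}$$
Define $\bar B\in H+H_0^1$ by requiring that $\operatorname{Curl}\bar B$ be the $L^2$ projection of $\hat\jmath$ onto $\operatorname{Curl}H_0^1$. Let $\bar A\in\mathbb X_0$ have curl $\bar B$. Then $(\hat\jmath,F)=(\bar B-H,\operatorname{curl}F)$ for all $F\in\mathbb X_0$.

For $F\in\mathbb X_h$, Lemma 3.2 and (3.12) give
$$G_A[F]=(B-\bar B,\operatorname{curl}F)+O^*(\varepsilon^s)\|\operatorname{curl}F\|.$$
The curl maps $\mathbb X_h$ onto the piecewise constants, and these approximate $\bar B$ within $O^*(h)$. Hence (3.8) gives $\|B-\bar B\|=O^*(\varepsilon^s)$. The rest of (3.10) follows from Lemma 3.2.

Next, split $F\in H^1$ as $F_0+\nabla\xi$, with $\|F\|_{H^1}=1$. Let $\xi_h\in\mathbb V_h$ interpolate $\xi$. Then
$$\|\nabla(\xi-\xi_h)\|\lesssim h^s,\qquad\|\nabla\xi_h\|_{L^{p_s}}\lesssim1,\qquad h\|\nabla\xi_h\|_{L^\infty}\lesssim h^s.$$
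By (3.12), $(j_A,\nabla(\xi-\xi_h))=O^*(\varepsilon^s)$. The function $\chi=(1-I_h)(i\xi_hu)$ satisfies
$$\|\chi\|_\varepsilon\lesssim h\|\nabla\xi_h\|_{L^\infty}\|\nabla u\|=O^*(\varepsilon^s),$$
by interpolation and inverse estimates on each triangle. For $h=0$ we have $\xi_h=\xi$ and $\chi=0$. Gauge invariance and (3.8)–(3.9) give
$$(j_A,\nabla\xi_h)=G_u[i\xi_hu]=-\eta(V,i\xi_hu)+\eta(V,\chi)+G_u[\chi]=O^*(\varepsilon^s).$$
Thus $(j_A,F)=(\bar B-H,\operatorname{curl}F)+O^*(\varepsilon^s)$. This implies (3.11), because $j_A=j(u)-\bar A+(\bar A-A)+(1-|u|^2)A$.

Finally, pass to the limit in (3.11), with $F$ smooth and vanishing near the points $a_j$. Subtracting the same identity for $B_a$ gives $(Q',F)=(B',\operatorname{curl}F)$. Such fields are dense in $H(\operatorname{curl})$, since points have zero capacity. Taking $F=Q'$ yields $\|Q'\|^2=-\|B'\|^2$. ∎

For the rest of this subsection we work in the variable $y$. Norms are taken over $K/\varepsilon$, where $K$ is an arbitrary fixed smooth compact subdomain of $\Omega$. In each of finitely many steps, the right-hand side of an estimate may involve a slightly larger $K$. Put
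$$N(v)=(1-|v|^2)v,\qquad\mathcal R(v)=-\Delta v-N(v).$$
For compactly supported $\chi$ we have $G_u(v,A)[\chi]=(\mathcal R(v),\chi)+\mathcal M(v,\chi)$, where
$$\mathcal M(v,\chi)=-(i\hat Av,\nabla\chi)-(\nabla v,i\hat A\chi)+(\hat Av,\hat A\chi),\qquad\hat A=\varepsilon A.$$
Suppose that $v$ is bounded in $L^\infty+L^4$, that $\|\nabla v\|_0=O^*(1)$, and that $v$ or $\chi$ is supported in $K/\varepsilon$. Then
$$|\mathcal M(v,\chi)|\le O^*(\varepsilon^s)\|\chi\|_1.\tag{3.13}$$
Indeed, the last term of $\mathcal M$ is $O(\varepsilon)\|\chi\|_1$, because $\|\hat A\|_{L^4}\lesssim\sqrt\varepsilon$. By (3.10), $\varepsilon(A-\bar A)$ is $O^*(\varepsilon^s)$ in $L^2\cap L^4$. The field $\varepsilon\bar A$ is divergence-free and, by interior regularity, $O^*(\varepsilon)$ in $L^\infty$. For this part we integrate by parts in the first term.

**Lemma 3.6.** *There is a function $w$ such that, with $e=u-w$,*
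$$\|w\|_{W^{r+2,\infty}}+\|1-|w|^2\|_0+\sum_{k=2}^{r+3}\|\nabla^kw\|_0\lesssim1,\qquad\|\nabla w\|_0=O^*(1),\tag{3.14}$$
$$\|e\|_1=O(\sqrt\varepsilon),\qquad\|e\|_0+\|N(u)-N(w)\|_0+\|\mathcal R(w)\|_{r+1}=o(\sqrt\varepsilon),\tag{3.15}$$
$$|(\nabla e,\nabla\chi)|\le o(\sqrt\varepsilon)\|\chi\|_1\qquad\text{for }\chi\in\mathbb S_h\text{ supported in }K/\varepsilon.\tag{3.16}$$
*In particular, (B) holds.*

*Proof.* *Step 1: the residual.* By (3.8) and (3.13),
$$|(\mathcal R(u),\chi)|\le O^*(\varepsilon^s)\|\chi\|_1\qquad\text{for compactly supported }\chi\in\mathbb S_h.\tag{3.17}$$
Put $\Sigma=\|\mathcal R(u)\|_{-2}$. Subtracting the interpolant from a test function gives
$$\Sigma\lesssim\theta\|\mathcal R(u)\|_{-1}+O^*(\varepsilon^s).\tag{3.18}$$
Since $\|\mathcal R(u)\|_{-1}=O^*(1)$, we have $\Sigma=O^*(\theta+\varepsilon^s)$. This is bounded by a positive power of $\varepsilon$.

*Step 2: smoothing.* Let $\Gamma$ be the fundamental solution of $-\Delta$, cut off smoothly inside $B_1$. Then $-\Delta\Gamma=\boldsymbol\delta_0-\Upsilon$ with $\Upsilon\in C_c^\infty$, and convolution with $\Gamma$ maps $H^k$ to $H^{k+2}$. Put $w_0=u$ and
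$$w_{i+1}=w_i-\Gamma*\mathcal R(w_i)=\Upsilon*w_i+\Gamma*N(w_i).$$
Applying $-\Delta$ gives
$$\mathcal R(w_{i+1})=N(w_i)-N(w_{i+1})+\Upsilon*\mathcal R(w_i).\tag{3.19}$$
The function $N(u)$ is bounded in $L^{4/3}$ on unit discs, and $\Gamma\in L^4$. So $w_1$ is bounded. Since $\nabla\Gamma\in L^1$, each $w_i$ with $i\ge1$ is bounded in $W^{i-1,\infty}$.

The difference $g=u-w_1$ satisfies $\|g\|_0\lesssim\Sigma$ and $\|g\|_1=O^*(1)$. By the Gagliardo–Nirenberg inequality,
$$\|N(u)-N(w_1)\|_0\lesssim\|g\|_0+\|g\|_{L^6}^3\lesssim\|g\|_0(1+\|g\|_1^2)=O^*(\Sigma).$$
Thus $\|\mathcal R(w_1)\|_0=O^*(\Sigma)$. Induction in (3.19) gives $\|\mathcal R(w_i)\|_{i-2}=O^*(\Sigma)$ for $i\ge2$. Take $w=w_{r+3}$. Then $\|\nabla w\|_0=O^*(1)$ and
$$\|e\|_0+\|N(u)-N(w)\|_0+\|\mathcal R(w)\|_{r+1}=O^*(\Sigma).\tag{3.20}$$

*Step 3: bounds without logarithms.* We have $\|1-|u|\|_0\lesssim1$ and $\|e\|_0\to0$, so $\|1-|w|^2\|_0\lesssim1$. Hence $\Delta w=-N(w)-\mathcal R(w)$ is bounded in $L^2$. So is $\nabla^2(\omega w)$, for any cut-off $\omega$ with $|\nabla^k\omega|\lesssim\varepsilon^k$. Since $w$ is bounded, Moser's inequality gives $\|\nabla^kN(\omega w)\|_0\lesssim\|\nabla^k(\omega w)\|_0$. Together with interior elliptic regularity, this bounds $\nabla^3w,\dots,\nabla^{r+3}w$ successively. This proves (3.14).

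*Step 4: iteration.* For compactly supported $\chi\in\mathbb S_h$, (3.17) and (3.20) give
$$(\nabla e,\nabla\chi)=(\mathcal R(u),\chi)+(N(u)-N(w)-\mathcal R(w),\chi)=O^*(\Sigma+\varepsilon^s)\|\chi\|_1.$$
Applying (3.4) to $u-I_hw$ yields $\|e\|_1\lesssim\theta^r+O^*(\Sigma+\varepsilon^s)$. By (3.20), the same bound holds for $\|\mathcal R(u)\|_{-1}$. Inserting it in (3.18) gives
$$\Sigma(K)=O^*\big(\theta^{r+1}+\varepsilon^s+\theta\,\Sigma(K')\big)$$
for any slightly larger $K'$. After $r$ iterations, $\Sigma=O^*(\theta^{r+1}+\varepsilon^s)$. Now (3.1) gives (3.15) and (3.16). ∎

Fix $j$ and center the variable $y$ at a zero $b_j\to a_j$. Multiply $u$ by a constant phase, and write $U$ for $U_\pm$. By Lemmas 3.4 and 3.6, $w\to U$ in $C^{r+1}_{\rm loc}\cap H^{r+2}_{\rm loc}$. Take $K=\overline{B_{2\sigma_0}(a_j)}$, and let $K'$ be a slightly larger disc. The same lemmas show that
$$\tau(R):=\limsup_{\varepsilon\to0}\ \sup_{(K'/\varepsilon)\setminus B_R}\big(|1-|w||+|\nabla w|\big)\to0\qquad\text{as }R\to\infty.$$
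For $|y|\ge R_0$ we may therefore define $\varrho=|w|\ge\frac12$ and the phase gradient $\mathbf k=j(w)/\varrho^2$.

**Lemma 3.7.** *The norms of $\nabla\varrho$, $\nabla\mathbf k$ and $\nabla^3w,\dots,\nabla^{r+2}w$ in $L^2((K/\varepsilon)\setminus B_R)$ tend to zero as $\varepsilon\to0$ and then $R\to\infty$.*

*Proof.* Let $\omega$ be supported in $(K'/\varepsilon)\setminus B_R$ and equal to $1$ on $(K/\varepsilon)\setminus B_{2R}$. Choose it with $|\nabla\omega|\lesssim1/R$ on the inner annulus and $|\nabla\omega|\lesssim\varepsilon$ elsewhere. Writing $\tau=\tau(R)$, we have $\||\nabla\omega||\nabla w|\|_0\lesssim\tau+o(1)$. By (3.15),
$$-\Delta\varrho+(|\mathbf k|^2+\varrho^2-1)\varrho=g_1,\qquad\operatorname{div}\mathbf k=-2\mathbf k\cdot\nabla\varrho/\varrho+g_2,\qquad\operatorname{curl}\mathbf k=0,$$
where $g_1,g_2\to0$ in $H^1$. The div-curl identity for $\omega\mathbf k$ gives
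$$\|\omega\nabla\mathbf k\|_0\lesssim\tau\|\omega\nabla\varrho\|_0+\tau+o(1).$$
Differentiate the first equation and test it with $\omega^2\nabla\varrho$. For large $R$ we have $3\varrho^2-1\ge1$, and we obtain
$$\|\omega\nabla\varrho\|_0\lesssim\tau\|\omega\nabla\mathbf k\|_0+\tau+o(1).$$
Both norms are therefore $O(\tau)+o(1)$.

Differentiating $\Delta w=-(1-\varrho^2)w-\mathcal R(w)$ now gives $\|\omega\nabla\Delta w\|_0\lesssim\tau+o(1)$. Hence $\|\omega\nabla^3w\|_0\lesssim\tau+1/R+o(1)$. The higher derivatives follow by interpolation with (3.14). ∎

### 3.4 The force on a computed vortex

Let $\zeta(x)$ be a cut-off that equals $1$ on $B_{\sigma_0/2}(a_j)$ and is supported in $B_{\sigma_0}(a_j)$. For a unit vector $\mathbf v$, put $X=\zeta\mathbf v$ and $Z=X\cdot\nabla_yw$.

**Lemma 3.8.** *For a slow family with excess at most $\delta$,*
$$\limsup\Big|\varepsilon^{-1}G_u(u,A)[I_hZ]+\mathbf v\cdot\big(\nabla_jW(a)+\nabla P_h(b_j)\big)\Big|\le C\delta,$$
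*where $C$ depends only on $\sigma_0$.*

*Proof.* *Step 1: the mesh force.* We work in $y$. Let $\langle\cdot,\cdot\rangle_1$ be the $H^1(\Omega/\varepsilon)$ product, and let $\Pi$ be the corresponding projection onto $\mathbb S_h$. Put $Z_0=\mathbf v\cdot\nabla U$ and $z=(1-\Pi)Z_0$. The definition of $P_h$ is unchanged by conjugation of $U$, and it gives
$$\varepsilon\,\mathbf v\cdot\nabla P_h(b_j)=-\langle(1-\Pi)U,z\rangle_1.$$
The function $\varphi=(1-I_h)Z$ satisfies $\|\varphi\|_1\lesssim\theta^r$, by (3.14). From (3.13) and (3.15),
$$G_u(u,A)[\varphi]=\langle e,\varphi\rangle_1+o(\varepsilon).$$

Let $\omega(x)$ be a cut-off supported in $K$ and equal to $1$ near $\operatorname{supp}\zeta$. Put $\tilde e=I_h(\omega u)-\omega w$. Then $\tilde e=e$ on $\operatorname{supp}\varphi$, and (3.3) gives $\|\tilde e-\omega e\|_1=O^*(\varepsilon)$. For $\chi\in\mathbb S_h$, (3.3) and (3.15)–(3.16) give
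$$\langle\omega e,\chi\rangle_1=\langle e,I_h(\omega\chi)\rangle_1+O(\varepsilon)\|\chi\|_1=o(\sqrt\varepsilon)\|\chi\|_1.$$
Hence $\|\Pi\tilde e\|_1=o(\sqrt\varepsilon)$, while $(1-\Pi)\tilde e=-(1-\Pi)(\omega w)$. By Lemma 3.7, $\nabla^{r+1}(Z-Z_0)\to0$ in $L^2(\Omega/\varepsilon)$. Therefore
$$\langle e,\varphi\rangle_1=-\langle(1-\Pi)(\omega w),(1-\Pi)Z\rangle_1+o(\varepsilon)=-\langle(1-\Pi)(\omega w),z\rangle_1+o(\varepsilon).$$

To replace $\omega w$ by $U$, we show that $z$ is localized. Let $\omega_R$ vanish on $B_{R/2}$ and equal $1$ outside $B_R$. Write $z=(1-I_h)Z_0+z_h$ with $z_h\in\mathbb S_h$. Both terms are $O(\theta^r)$ in $H^1$. Since $z\perp I_h(\omega_R^2z_h)$, (3.3) gives
$$\|z\|^2_{H^1(|y|>R)}\le\langle z,\omega_R^2z\rangle_1+C\theta^{2r}/R\lesssim\theta^{2r}\big(1/R+\|\nabla^{r+1}Z_0\|_{L^2(|y|>R/4)}\big).$$
The function $\nabla^{r+1}(\omega w-U)$ is bounded in $L^2$ and tends to zero locally. Splitting at $|y|=R$, we obtain
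$$\langle(1-\Pi)(\omega w-U),z\rangle_1=\langle(1-I_h)(\omega w-U),z\rangle_1=o(\varepsilon).$$
We have proved that
$$G_u(u,A)[(1-I_h)Z]=\varepsilon\,\mathbf v\cdot\nabla P_h(b_j)+o(\varepsilon).\tag{3.21}$$

*Step 2: replacing $u$ by $w$.* Since $Z$ is bounded and $N'(w)$ is symmetric,
$$G_u(u,A)[Z]-G_u(w,A)[Z]=(e,-\Delta Z-N'(w)Z)+\mathcal M(Z,e)+O\Big(\int|e|^2+|e|^3\Big).$$
Translation invariance gives
$$-\Delta Z-N'(w)Z=X\cdot\nabla\mathcal R(w)-2\nabla X:\nabla^2w-\Delta X\cdot\nabla w,$$
which is $o(\sqrt\varepsilon)$ in $L^2$. By (3.13) and (3.15),
$$G_u(u,A)[Z]=G_u(w,A)[Z]+o(\varepsilon).\tag{3.22}$$

*Step 3: the stress tensor.* We return to the variable $x$, in which $Z=\varepsilon X\cdot\nabla w$. Write $\mathbf j=j(w)$ and $X^\perp=(-X_2,X_1)$, and let $e_\varepsilon(w)$ be the density of $E(w)$. The variation of $\mathbf j_i$ in the direction $X\cdot\nabla w$ is $X\cdot\nabla\mathbf j_i+\mathbf j\cdot\partial_iX$. Integration by parts, valid for $A\in H(\operatorname{curl})$ by density, gives
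$$\begin{aligned}G_u(w,A)[X\cdot\nabla w]={}&\int\big(\langle\partial_iw,\partial_kw\rangle-\mathbf j_iA_k-A_i\mathbf j_k\big)\partial_iX_k-\big(e_\varepsilon(w)-A\cdot\mathbf j\big)\operatorname{div}X\\&+\int BX^\perp\cdot\mathbf j-(X\cdot A)\operatorname{div}\mathbf j+\tfrac12|A|^2X\cdot\nabla|w|^2.\end{aligned}$$
By (3.15), $\operatorname{div}\mathbf j=\langle iw,\Delta w\rangle$ is $o(\varepsilon^{-1/2})$ in $L^2(dx)$. Since $s>\frac12$, (3.10) allows us to replace $A,B$ by $\bar A,\bar B$ in the second line, with error $o(1)$. The last term then equals $\frac12\int(1-|w|^2)\operatorname{div}(|\bar A|^2X)=O^*(\varepsilon)$. The other two terms equal $(\mathbf j,F)$, where
$$F=\bar BX^\perp+\nabla(X\cdot\bar A),\qquad F_i=X\cdot\nabla\bar A_i+\bar A\cdot\partial_iX,\qquad\operatorname{curl}F=\operatorname{div}(\bar BX).$$
We have $\|F\|_{H^1}=O^*(1)$ and $\|\mathbf j-j(u)\|_{L^{4/3}}=O^*(\sqrt\varepsilon)$. Thus (3.11) and $\operatorname{div}\bar A=0$ give
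$$(\mathbf j,F)=\int\bar A_i\bar A_k\partial_iX_k+\tfrac12(\bar B^2-|\bar A|^2)\operatorname{div}X+o(1).$$

All remaining integrals are over $\operatorname{supp}\nabla X$, away from the vortices. There we may replace $w$ by $u$ and $\bar B$ by $B$. The defects of strong convergence in the quadratic terms are bounded by (3.5). By Lemma 3.5, the limits are $B_*=B_a$ and $j(u_*)-A_*=Q:=\operatorname{Curl}B_a$. Hence
$$\limsup\Big|G_u(w,A)[X\cdot\nabla w]-\int\mathsf S:\nabla X\Big|\le C\delta,\qquad\mathsf S=Q\otimes Q-\tfrac12(|Q|^2-B_a^2)I.$$
The London equation gives $\operatorname{div}\mathsf S=0$ away from the vortices. With $\mathbf n$ the outer normal of $B_\sigma(a_j)$, it follows that
$$\int\mathsf S:\nabla X=\lim_{\sigma\to0}\int_{\partial B_\sigma(a_j)}\big(\partial_{\mathbf n}B_a\nabla B_a-\tfrac12|\nabla B_a|^2\mathbf n\big)\cdot\mathbf v=-2\pi d_j\nabla R_j(a_j)\cdot\mathbf v.$$
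Together with (2.6), (3.21) and (3.22), this proves the lemma. ∎

### 3.5 Convergence to the motion law

*Step 1: tracking the vortices.* Suppose that $b\in\mathcal K$ consists of zeros of $m_\varepsilon*u$, and that
$$\|Ju-\mu_b\|_\flat\le\rho_0,\qquad\mathcal G(u,A)\le W(b)+2\rho_0.$$
If $\rho_0$ and $\varepsilon$ are small, then $u(b_j+\varepsilon\,\cdot)$ is as close as we wish to some $e^{i\alpha}U_\pm$ in $L^2(B_1)$. Otherwise a sequence with $\rho_0\to0$ would be a vortex family with zero excess, contradicting Lemma 3.4. Fix $\rho_0$ so small that these zeros are uniformly nondegenerate in the variable $y$. We also require $\rho_0\ll\sigma_0$ and $C\rho_0\le\delta_0$, where $C-2$ bounds the Lipschitz constant of $W$ near $\mathcal K$.

Lemma 3.4 provides zeros $b_j(0)\to a_j^0$. Continue them by the implicit function theorem on the maximal interval $[0,T_\varepsilon]\subset[0,T]$ on which
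$$b(t)\in\mathcal K,\qquad\|Ju(t)-\mu_{b(t)}\|_\flat\le\rho_0,\qquad\delta_\varepsilon(t):=W(a^0)-W(b(t))-\int_0^t\mathcal D\le\rho_0.\tag{3.23}$$
These quantities are continuous in $t$, by (3.2). By (2.4), $\mathcal G\le W(b)+\delta_\varepsilon+o(1)$.

For any $t_\varepsilon\le T_\varepsilon$, Lemma 3.3(i) gives a vortex family with excess at most $\delta_0$, located within $\rho_0$ of $\lim b(t_\varepsilon)$. By Lemma 3.4(i), it is located exactly at $\lim b(t_\varepsilon)$. Its excess is therefore at most $\lim\delta_\varepsilon(t_\varepsilon)$. Consequently, uniformly on $[0,T_\varepsilon]$,
$$\|Ju-\mu_b\|_\flat\to0,\qquad\delta_\varepsilon\ge-o(1),\qquad\operatorname{Pot}(u)\lesssim1,\qquad\int_0^{T_\varepsilon}\mathcal D\lesssim1.\tag{3.24}$$

Fix $j$. The sign in $U_\pm$ is constant in time by continuity, and we again write $U$. Put $\tilde u=e^{-i\alpha}u(b_j+\varepsilon y)$, where $\alpha(t)$ is chosen so that $\partial_1(m*\tilde u)(0)>0$. Put also
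$$\tilde V=\varepsilon e^{-i\alpha}V(b_j+\varepsilon y),\qquad\tilde\Phi=\varepsilon\Phi(b_j+\varepsilon y)+\varepsilon\dot\alpha.$$
Then
$$\varepsilon\partial_t\tilde u=\dot b_j\cdot\nabla\tilde u+\tilde V-i\tilde\Phi\tilde u.\tag{3.25}$$
Let $\mathcal H=L^2(\mathbb R^2;\mathbb C)\times L^2(\mathbb R^2;\mathbb R^2)$, with the weight $\eta$ on the first factor. Let $\Xi_j\in\mathcal H$ be the pair $(\tilde V,\nabla\tilde\Phi)$ on $|y|<2\sigma_0/\varepsilon$, extended by zero. Scaling gives $\sum_j|\Xi_j|_{\mathcal H}^2\le\mathcal D$.

Differentiate the relation $(m*\tilde u)(0)=0$ in time. The mean of $\tilde\Phi$ on $B_1$ drops out, and Poincaré's inequality bounds $\dot b_j$. Differentiating $\operatorname{Im}\partial_1(m*\tilde u)(0)=0$ then bounds that mean. Thus, for almost every $t$,
$$|\dot b_j|\le C\sqrt{\mathcal D},\qquad\|\tilde\Phi\|_{L^2(B_R)}\le C_R\sqrt{\mathcal D}.\tag{3.26}$$

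*Step 2: the balance of forces.* Let $\xi_{\mathbf v}$ be the minimizer in (2.5) with $\partial_1$ replaced by $\mathbf v\cdot\nabla$. It is linear in $\mathbf v$. Define the translation modes
$$\Theta_{\mathbf v}=(\mathbf v\cdot\nabla U-i\xi_{\mathbf v}U,\ -\nabla\xi_{\mathbf v})\in\mathcal H.$$
Rotational symmetry gives $\langle\Theta_{\mathbf v},\Theta_{\mathbf v'}\rangle_{\mathcal H}=\gamma\,\mathbf v\cdot\mathbf v'$. Define $p_j(t)\in\mathbb R^2$ by
$$\gamma p_j\cdot\mathbf v=-\langle\Xi_j,\Theta_{\mathbf v}\rangle_{\mathcal H}\qquad\text{for all }\mathbf v.$$
Then
$$\mathcal D^\perp:=\mathcal D-\gamma|p|^2\ge\sum_j|\Xi_j+\Theta_{p_j}|_{\mathcal H}^2.$$

Call a time *good* if $\mathcal D(t)\le M$, and *bad* otherwise. Below, $o(1)$ is uniform over almost all good times, for fixed $M$. Such statements follow by applying the preceding lemmas to arbitrary sequences of good times. In particular, $\tilde u\to U$ in $L^2_{\rm loc}$ at good times.

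Put $\mathcal F_j(b)=\nabla_jW(b)+\nabla P_h(b_j)$, which is bounded by (2.7). We claim that, at good times,
$$|\gamma p+\mathcal F(b)|\le C\delta_\varepsilon^++o(1),\qquad|\dot b-p|\le C\sqrt{\mathcal D^\perp}+o(1),\tag{3.27}$$
with $C$ independent of $M$.

Let $\omega(y)$ vanish on $B_{R_0}$ and equal $1$ outside $B_{2R_0}$. Let $\mathbf k_U=\pm\nabla\vartheta$ be the phase gradient of $U$. The function $\varphi_{\mathbf v}=\xi_{\mathbf v}-\omega\,\mathbf v\cdot\mathbf k_U$ lies in $H^1(\mathbb R^2)$, since the minimum in (2.5) is finite. The Euler–Lagrange equation shows that $(-\Delta+\eta|U|^2)\varphi_{\mathbf v}\in C_c^\infty$, so $\varphi_{\mathbf v}\in H^2$. Set
$$\xi=\zeta\,(\varphi_{\mathbf v}+\omega\,\mathbf v\cdot\mathbf k).$$
For $|y|\ge2R_0$ we have
$$Z-i\xi w=\zeta\big((\mathbf v\cdot\nabla\varrho)\,w/\varrho-i\varphi_{\mathbf v}w\big).$$
Lemma 3.7 and the local convergence $w\to U$ therefore give $(Z-i\xi w,-\nabla\xi)\to\Theta_{\mathbf v}$ strongly in $\mathcal H$.

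The function $\xi$ is bounded, and $\|\nabla^2\xi\|_0=O^*(1)$. So the convergence persists when $Z,\xi,w$ are replaced by $I_hZ$, the interpolant $\xi_h\in\mathbb V_h$, and $\tilde u$. Testing (2.3) with $(I_hZ,0,-\xi_h)$ gives
$$\varepsilon^{-1}G_u[I_hZ]=-\eta(\tilde V,I_hZ-i\xi_h\tilde u)+(\nabla\tilde\Phi,\nabla\xi_h)=\gamma p_j\cdot\mathbf v+o(1).$$
Lemma 3.8 now yields the first part of (3.27).

For the second part, (3.25) gives
$$\big(m*(\dot b_j\cdot\nabla U+\tilde V-i\tilde\Phi U)\big)(0)=o(1).$$
By Poincaré's inequality, $\tilde V-i\tilde\Phi U=-p_j\cdot\nabla U+icU+O(\sqrt{\mathcal D^\perp})$ in $L^2(B_1)$, for some real constant $c$. Since $(m*U)(0)=0$ and $\nabla(m*U)(0)$ is invertible, the claim follows.

*Step 3: corrected positions.* We do not yet know that $\mathcal D^\perp$ is small. We therefore modify $b$ so that its velocity is close to $p$.

Pose the minimization (2.5) on $B_R$. This defines $\gamma_R$, $\xi^R_{\mathbf v}$ and modes $\Theta^R_{\mathbf v}$, which we extend by zero. Any weak limit of $\Theta^R_{\mathbf v}$ as $R\to\infty$ is admissible on $\mathbb R^2$, and $\gamma_R\le\gamma$. Hence $\gamma_R\to\gamma$ and $\Theta^R_{\mathbf v}\to\Theta_{\mathbf v}$ strongly.

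Let $Y^R_{\mathbf v}$ be $\eta$ times the first component of $\Theta^R_{\mathbf v}$. The Euler–Lagrange equation on $B_R$ gives
$$(Y^R_{\mathbf v},\tilde V-i\tilde\Phi U)=\langle\Xi_j,\Theta^R_{\mathbf v}\rangle_{\mathcal H},\qquad(Y^R_{\mathbf v},\mathbf v'\cdot\nabla U)=\gamma_R\,\mathbf v\cdot\mathbf v'.$$
Given $\nu\in(0,1)$, choose $R$ large. Then choose $Y_{\mathbf v}\in C_c^\infty(B_R)$, linear in $\mathbf v$ and sufficiently close to $Y^R_{\mathbf v}$ in $L^2$. Define $\hat b_j$ by
$$\hat b_j\cdot\mathbf v=b_j\cdot\mathbf v-\varepsilon\gamma_R^{-1}(\tilde u-U,Y_{\mathbf v}).$$
By (3.24)–(3.26), at almost all times
$$|\hat b-b|\le C_\nu\varepsilon,\qquad|\dot{\hat b}|\le C_\nu\sqrt{\mathcal D}.$$
At good times, (3.25) and the two identities above give
$$|\hat b-b|=o(\varepsilon),\qquad|\dot{\hat b}-p|\le\nu\sqrt{\mathcal D}+o(1).\tag{3.28}$$
In particular $\mathcal F(\hat b)=\mathcal F(b)+o(1)$ at good times, by (2.7).

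*Step 4: Gronwall's inequality.* Put
$$\hat\delta(t)=W(a^0)-W(\hat b)-\sum_jP_h(\hat b_j)-\int_0^t\mathcal D.$$
Then $\hat\delta=\delta_\varepsilon+O(\varepsilon)$, $\hat\delta(0)=o(1)$, and $\hat\delta'=-\mathcal F(\hat b)\cdot\dot{\hat b}-\mathcal D$. Choose $M=M(\nu)\ge1$ so large that, at bad times,
$$\hat\delta'\le CC_\nu\sqrt{\mathcal D}-\mathcal D\le-\mathcal D/2.$$
At good times, (3.27) and (3.28) give
$$\hat\delta'\le-\mathcal D^\perp+C(\hat\delta^++\nu)\sqrt{\mathcal D}+o(1),$$
with $C$ independent of $\nu$ and $M$. Since $\int\sqrt{\mathcal D}\lesssim1$ and $\hat\delta\ge-o(1)$, Gronwall's inequality yields
$$\sup_t|\delta_\varepsilon|+\int_{\rm good}\mathcal D^\perp+\int_{\rm bad}\mathcal D\le C\nu+o(1).$$

By (3.27), $|\gamma\dot b+\mathcal F(b)|^2\lesssim\mathcal D^\perp+\delta_\varepsilon^2+o(1)$ at good times. By (3.26), the same quantity is $O(\mathcal D)$ at bad times. As $\nu$ is arbitrary, (2.9) follows, and $\delta_\varepsilon\to0$ uniformly.

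Together with (3.24) and Lemma 3.3(ii), this proves (2.8). It also shows that the last two inequalities in (3.23) are strict for small $\varepsilon$. Hence $T_\varepsilon=T$ or $b(T_\varepsilon)\in\partial\mathcal K$. This proves Theorem 2.1. ∎

## 4 Meshes that freeze the vortices

We now prove Theorem 2.2. Put $g_j=\nabla_jW(a^0)$, and choose unit vectors $\mathbf e_j$ with $g_j=-|g_j|\mathbf e_j$. Fix disjoint discs $B_{2\sigma}(a_j^0)\subset\Omega$, and let $\mathcal K=\prod_j\overline{B_{\sigma/2}(a_j^0)}$.

*The mesh.* Let $L>4$. In $B_\sigma(a_j^0)$, call the lines $\mathbf e_j\cdot(x-a_j^0)=kL\varepsilon$ *low* for even $k$ and *high* for odd $k$. Mark the points of $B_\sigma(a_j^0)$ within distance $(L-3)\varepsilon$ of a low line. Divide each triangle that meets the marked set into four similar triangles, and split its neighbors to restore conformity. Do this $q$ times.

The resulting meshes are quasi-uniform, with a constant that depends only on $c_0$ and $q$. For small $\varepsilon$, triangles within distance $\varepsilon$ of a high line are unchanged, since $h=o(\varepsilon)$.

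*The mesh potential.* On an unchanged triangle, in the variable $y$, compare $U$ with its Taylor polynomial of degree $r+1$. The inverse inequality gives, for every polynomial $\chi$ of degree $r$,
$$\theta^r\|\nabla^{r+1}U\|_0\lesssim\|\nabla(U-\chi)\|_0+\theta^{r+1}(\text{area})^{1/2}.$$
A nonconstant polynomial cannot solve $-\Delta U=N(U)$, as a comparison of degrees shows. So $\nabla^{r+1}U\not\equiv0$ on $B_{1/2}$. Summing over the triangles in $B_1$, we obtain a constant $c_1=c_1(r,c_0)>0$ such that
$$P_h(b)\ge c_1\theta^{2r}\qquad\text{on high lines in }\overline{B_{\sigma/2}(a_j^0)}.$$
On low lines in the same disc, interpolation gives
$$P_h(b)\le\theta^{2r}\Big(C4^{-qr}+C_q\|\nabla^{r+1}U\|^2_{L^2(|y|>L-3)}\Big).$$
Choose $q$, and then $L$, so that this is at most $c_1\theta^{2r}/2$. Put $C_*=4L/c_1$.

*The dynamics.* Apply Theorem 2.1 on the refined meshes, and put $f_j=\gamma\dot b_j+g_j+\nabla P_h(b_j)$. By (2.9),
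$$\sum_j\int_0^t|f_j|^2\lesssim\int_0^t|b-a^0|^2+o(1),\qquad t\le T_\varepsilon.\tag{4.1}$$
The energy $\mathcal W_j=g_j\cdot b_j+P_h(b_j)$ satisfies
$$\dot{\mathcal W}_j=(f_j-\gamma\dot b_j)\cdot\dot b_j\le\frac{|f_j|^2}{2\gamma}-\frac\gamma2|\dot b_j|^2.\tag{4.2}$$
When $b_j$ passes from a low line to the next high line in the direction $\mathbf e_j$, this energy increases by at least
$$\tfrac12c_1\theta^{2r}-|g_j|L\varepsilon\ge\tfrac14c_1\lambda\varepsilon.$$

Let $z_j(t)=\big(\mathbf e_j\cdot(b_j(t)-b_j(0))\big)_+$. At least $z_j(t)/(2L\varepsilon)-2$ such passages occur in disjoint subintervals of $[0,t]$. By (4.2), it follows that
$$z_j(t)\lesssim\int_0^t|f_j|^2+\varepsilon.$$
Integrating (4.2) and using $P_h=O(\varepsilon)$, we obtain
$$\int_0^t|\dot b_j|^2\lesssim\int_0^t|f_j|^2+z_j(t)+\varepsilon\lesssim\int_0^t|f_j|^2+\varepsilon.$$
With (4.1), this gives $|b(t)-a^0|^2\lesssim\int_0^t|b-a^0|^2+o(1)$. By Gronwall's inequality, $b\to a^0$ uniformly. In particular $T_\varepsilon=T$ for small $\varepsilon$, and (2.8) gives the first assertion.

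For the last assertion take $n=1$. The Green function of $1-\Delta$ is smaller than that of $-\Delta$. Hence $W(a)\le\pi\log\operatorname{dist}(a,\partial\Omega)+C$, by the Koebe estimate for the conformal radius. So $W$ is nonconstant and has an interior maximum. For every $\lambda>0$ there is therefore a point $a^0$ with $0<C_*|\nabla W(a^0)|\le\lambda$. The solution of (2.10) moves away from $a^0$, while the computed vortex stays there. ∎

## Appendix: The PDE problem and well-prepared data

**The weak solution.** For data in $H^1\times\mathbb X_0$ with $|u(0)|\le1$, [20, Theorem 2.1] gives a unique weak solution in the gauge $\phi=-\operatorname{div}\mathbf A$; see also [19]. It satisfies $|u|\le1$ and
$$u\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1),\quad A\in H^1(0,T;L^2)\cap L^\infty(0,T;H(\operatorname{curl})),\quad\Phi\in L^2(0,T;H^1).$$
Let $\nabla\chi$ be the gradient part of $A$, so that $\chi\in H^1(0,T;H^1)$. The transformation $(u,A,\Phi)\mapsto(ue^{-i\chi},A-\nabla\chi,\Phi+\dot\chi)$ preserves this regularity and leads to the Coulomb gauge. Equation (2.3) then follows from (2.1) and the identity $G_u[i\xi u]+G_A[\nabla\xi]=0$.

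To prove (2.4), let $[\,\cdot\,]$ denote the increment between times $t$ and $t+\tau$, and let bars denote the average of the values at these times. Expanding $G$ gives
$$[G]=\overline{G_u}\big[[u]\big]+\overline{G_A}\big[[A]\big]+\tfrac12\big([D_Au],i[A][u]\big)+O\big(\varepsilon^{-2}\|[u]\|^2\big).$$
By (2.1), $G_u$ and $G_A$ belong to $L^2(0,T;L^2)$. Since $|[u]|\le2$, the last two terms divided by $\tau$ tend to zero in $L^1(dt)$. Thus $\dot G=-\mathcal D$ in the sense of distributions.

Convexity of the squared norms gives
$$G(t)-G(0)\le C_\varepsilon\sqrt{t\mathcal D(t)}+o(1)\qquad\text{as }t\to0.$$
The essential lower limit of $t\mathcal D(t)$ is zero, because $\mathcal D\in L^1$. This proves (2.4) for almost every $t$, and lower semicontinuity gives it for every $t$.

**Well-prepared data.** Let $A_a\in\mathbb X_0$ have curl $B_a$. The field $\operatorname{Curl}B_a+A_a-\sum d_j\nabla\vartheta_j$ is curl-free and lies in $L^2$, so it equals $\nabla\varphi_a$ for some $\varphi_a\in H^1$. For $\varphi\in C^\infty(\overline\Omega)$, set
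$$u=e^{i\varphi}\prod_jU_{d_j}\Big(\frac{x-a_j}\varepsilon\Big).$$
Then $|u|\le1$ and $Ju\to\mu_a$. By the decay of $1-f$ and $f'$ and the definition of $\gamma_0$, the computation leading to (3.7) holds with equality. Hence
$$\mathcal G(u,A_a)\to W(a)+\tfrac12\|\nabla(\varphi-\varphi_a)\|^2.$$

For $h>0$, replace $A_a$ by the element of $\mathbb X_h$ whose curl is the piecewise constant projection of $B_a$. By Lemma 3.2 it converges to $A_a$ in $L^4$, so the limit of $\mathcal G$ is unchanged. Replace $u$ by $I_hu$. Since $\|u-I_hu\|_\varepsilon\lesssim\theta$, this changes $G$ by $O^*(\theta)\to0$. Finally, let $\varphi\to\varphi_a$ in $H^1$ and take a diagonal sequence.
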